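\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Closed-Form Expansion for the\\ Multi-choice Multi-best Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $(J,K)$-secretary problem, an algorithm that sees only relative ranks selects at most $J$ items online, and is paid for each selected item that is among the $K$ best. Chan and Chen expressed the optimal payoff through thresholds that are found by solving $JK$ nested equations. For $J=K$ the payoff is known to be $K-\Theta(\sqrt K)$.

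We give an explicit formula for the optimal payoff. Its additive error tends to zero as $\min\{K,n-K\}$ grows, uniformly in $J$ and in the number $n$ of items. For $J=K$ and infinitely many items it reads
\[
K-\frac{\kappa}{\sqrt{2\pi}}\sqrt K+c^*+o(1),
\]
where $\kappa=2.4048\ldots$ is the first positive zero of the Bessel function of order zero and $c^*$ is an explicit integral. This determines the sharp constant $0.9593\ldots$ for comparison-based algorithms in Kleinberg's multiple-choice secretary problem. We also give an explicit linear selection rule whose payoff is within an absolute additive constant of the optimum for all $n$, $J$ and $K$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The classical secretary problem asks for an online rule that picks the best of $n$ items arriving in random order; Ferguson~\cite{Ferguson} recounts its history. Two early extensions allow several choices~\cite{GM}, or count any of the few best items as a success~\cite{GZ}. The $(J,K)$-secretary problem of Buchbinder, Jain and Singh~\cite{BJS} combines them. There are $n$ totally ordered items, which arrive in uniformly random order. An algorithm sees the rank of each item among those that have arrived, and must select or discard it on the spot. It may select at most $J$ items, and its \emph{payoff} is the expected number of selected items that are among the $K$ best. We write $\calP_n^*(J,K)$ for the optimal payoff.

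The closest work to ours is by Chan and Chen~\cite{CC}, later extended with Jiang~\cite{CCJ}. They showed that $\calP^*(J,K):=\lim_{n\to\infty}\calP_n^*(J,K)$ exists and is the optimal payoff of an \emph{infinite model}. By their main theorem, an algorithm with $JK$ time thresholds $\tau_{j,k}$ is optimal in that model, and
\begin{equation}\label{eq:CC}
\calP^*(J,K)=J-\sum_{j=1}^J(1-\tau_{j,1})^K .
\end{equation}
The thresholds depend on $K$ but not on $J$. They are produced one at a time, each from an equation that involves the earlier ones, so \eqref{eq:CC} does not show how large the payoff is. More is known for $K=1$: see Matsui and Ano~\cite{MA}, and the recent finite-$n$ corrections for fixed $J$ of Grau Ribas and S\'anchez Gal\'an~\cite{GS}.

For large $K$, the benchmark is due to Kleinberg~\cite{Kleinberg}. In his version the items have non-negative values, and the goal is to maximize the total value of $K$ selected items. For comparison-based algorithms this is equivalent to the $(K,K)$-case~\cite{BJS}. His algorithm has competitive ratio $1-5/\sqrt K$, and the order $1/\sqrt K$ of the loss is best possible. Later work gave better ratios for small $K$~\cite{CCJ,AL}, and obtained the same order of loss with little memory~\cite{QZ} and for additive regret~\cite{MMSWW}. To our knowledge, the constant in $\calP^*(K,K)=K-\Theta(\sqrt K)$ has not been determined before.

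\medskip\noindent\textbf{Our Contribution and Results.} We replace the recursive description of the payoff by a formula, and the recursively defined algorithm by an explicit one.

\noindent(1) We evaluate the optimal payoff up to a vanishing additive error. The estimate is uniform in all three parameters, so it also covers the case where $K$ is proportional to $n$, which the infinite model does not capture.

\noindent(2) We introduce the \emph{Linear Cutoff Algorithm}, which selects an item when its relative rank is at most an explicit affine function of the remaining quota, suitably rounded. Compared with an optimal algorithm, it loses only a bounded number of items in expectation.

\noindent(3) We prove a lower bound on the optimal payoff that has no error term. For $J=K$ it replaces Kleinberg's constant $5$ by $1.2025$ for every $K$.

\medskip
Let $\kappa=2.404825\ldots$ be the first positive zero of the Bessel function $\calJ_0$. Let $Z$ be a standard normal variable with density $\varphi$ and distribution function $\Phi$. Put $\bPhi:=1-\Phi$ and $\psi(z):=\E(Z-z)^+=\varphi(z)-z\bPhi(z)$. For $1\le K<n$, put
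\[
\rho:=\frac Kn,\qquad v:=\frac{K(n-K)}{n-1}.
\]
Throughout the paper, the constants in $O(\cdot)$ are absolute.

\begin{theorem}[Main Theorem]\label{th:main}
For all $1\le K<n$ and $J\ge1$, with $z:=(J-K)/(\kappa\sqrt v)$,
\begin{equation}\label{eq:main}
\calP_n^*(J,K)=K-\kappa\sqrt v\,\psi(z)-\frac{1-2\rho}{6}\,z\varphi(z)\ln v+c_\rho(z)+O(v^{-1/18}).
\end{equation}
Here $c_\rho(z)$ is given by \eqref{eq:crho} and \eqref{eq:c0}, and is bounded by an absolute constant. The same formula holds for $\calP^*(J,K)$, with $\rho=0$ and $v=K$. Moreover, the Linear Cutoff Algorithm (defined in Section~\ref{sec:pre}) has payoff at least $\calP_n^*(J,K)-O(1)$.
\end{theorem}

\begin{theorem}[A Bound Without Error Term]\label{th:explicit}
For all $1\le K<n$ and $J\ge1$,
\[
\calP_n^*(J,K)\ge\tfrac12\Bigl(J+K-\sqrt{(J-K)^2+\kappa^2v}\Bigr).
\]
\end{theorem}

The next theorem specializes these results to $J=K$. It also evaluates the individual terms of \eqref{eq:CC}.

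\begin{theorem}[$(K,K)$-Secretary Problem and Optimal Thresholds]\label{th:KK}
Let $\Pi_\lambda$ be a Poisson variable with mean $\lambda$.
\begin{enumerate}
\item[(a)] We have $\calP^*(K,K)=K-\frac{\kappa}{\sqrt{2\pi}}\sqrt K+c^*+O(K^{-1/18})$, where $\frac{\kappa}{\sqrt{2\pi}}=0.95938\ldots$ and
\[
c^*=\int_0^\infty\Bigl(\sqrt{\tfrac{\lambda}{2\pi}}-\tfrac12\min_{m\in\Z}\E|\Pi_\lambda-m|\Bigr)\frac{d\lambda}{\lambda}.
\]
\item[(b)] In Kleinberg's problem with $n>K$ items, the best competitive ratio of a comparison-based algorithm is $1-\frac{\kappa}{\sqrt{2\pi}}\frac{\sqrt v}{K}+O(\frac1K)$. It is at least $1-1.2025/\sqrt K$ for all $n$ and $K$.
\item[(c)] Uniformly in $j\ge1$, we have $(1-\tau_{j,1})^K=\Phi\bigl(\frac{j-K}{\kappa\sqrt K}\bigr)+O(K^{-2/9})$. In particular, the earliest threshold of the $(K,K)$-case satisfies $K\tau_{K,1}\to\ln2$.
\end{enumerate}
\end{theorem}

For comparison, the exact payoffs in~\cite{CC} exceed $K-\kappa\sqrt{K/(2\pi)}$ by $0.327$ for $K=1$ and by $0.334$ for $K=2$, and a rough numerical evaluation gives $c^*\approx0.37$. We have not optimized the exponent $1/18$, and exact values for small $K$ still require a recursion. Our upper bounds do not apply to algorithms that see numerical values, which are known to do better for $K=2$~\cite{CCJ}.

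Theorem~\ref{th:explicit} is proved in Section~\ref{sec:rec}. Section~\ref{sec:gauss} contains the main estimate, from which Theorems~\ref{th:main} and~\ref{th:KK} are derived in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:pre}

We work with finite $n$, and pass to the infinite model only at the end. Write
\[
q:=\rho(1-\rho),\qquad \theta:=1-2\rho,\qquad h(z):=z\varphi(z),\qquad F(x,S):=S\psi(x/S).
\]
Then $1\le v\le K<n$, $\min\{K,n-K\}\le2v$ and $nq=v(1-\frac1n)$. With $z=x/S$, we have $F_x=-\bPhi(z)$, $F_{xx}=\varphi(z)/S$, $F_S=\varphi(z)$ and $F_{SS}=z^2\varphi(z)/S$. We use $x^\pm:=\max\{\pm x,0\}$, and $B_i$ denotes a binomial variable with parameters $i$ and $\rho$.

\medskip\noindent\textbf{Relative Ranks.} Let $R_i$ be the rank of the $i$-th item among the first $i$ items. The $R_i$ are independent, and $R_i$ is uniform on $\{1,\dots,i\}$. Let $H_i$ be the number of the $K$ best items that are among the first $i$. The $i$-th item is among the $K$ best exactly when $R_i\le H_i$. Since $H_i$ depends only on the set of the first $i$ items, it is independent of $(R_1,\dots,R_i)$.

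\begin{fact}[Hypergeometric Law]\label{fact:hyp}
Let $t=i/n$. The support $M_i$ of $H_i$ consists of the integers from $\max\{0,i+K-n\}$ to $\min\{i,K\}$, and has diameter at most $2v$. The mean of $H_i$ is $\rho i$ and its variance is $\sigma_i^2:=vt(1-t)$. For $n>2$, its third central moment is $\theta\frac{n-2i}{n-2}\sigma_i^2$. Moreover, $H_i$ has the law of a sum of independent Bernoulli variables~\cite{VM}.
\end{fact}

\noindent\textbf{The Width Function.} For $0<t<1$, put $a(t):=\sqrt{(1-t)/t}$ and $d(t):=t(1-t)$. Let $\kappa=\kappa_1<\kappa_2<\cdots$ be the positive zeros of $\calJ_0$. The product formula for $\calJ_0$~\cite{Watson} gives
\[
u(w):=\frac{\calJ_1(w)}{\calJ_0(w)}=\sum_{r\ge1}\frac{2w}{\kappa_r^2-w^2}.
\]
Hence $u$ has positive derivative on $[0,\kappa)$ and maps this interval onto $[0,\infty)$. Define $w(t)\in(0,\kappa)$ by $u(w(t))=a(t)$, and put
\[
s(t):=w(t)-\sqrt{t(1-t)},\qquad g(t):=\frac{\sqrt{t(1-t)}}{s(t)}.
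\]
The function $s$ extends continuously to $[0,1]$, with $s(0)=\kappa$ and $s(1)=0$. We set $g(1):=1$.

\begin{proposition}[Equation for the Width]\label{prop:s}
On $(0,1)$ we have $s>0$ and
\begin{equation}\label{eq:s}
-s'=a+\frac1{2s}.
\end{equation}
Consequently $s$ is decreasing, $0<g(t)\le\sqrt t$, and
\begin{equation}\label{eq:sbounds}
0\le s(t)-\sqrt{1-t}\le\int_t^1a(r)\,dr,\qquad s(t)=\kappa-2\sqrt t+O(t).
\end{equation}
\end{proposition}

\begin{proof}
The identities $\calJ_0'=-\calJ_1$ and $\calJ_1'=\calJ_0-\calJ_1/w$ give $u'=1+u^2-u/w$. At $w=w(t)$ this equals $s/(tw)$, so $s>0$. Since $a'=-1/(2t\sqrt d)$,
\[
w'=\frac{a'}{u'}=-\frac{w}{2s\sqrt d}=-\frac1{2\sqrt d}-\frac1{2s}.
\]
Subtracting $(\sqrt d)'=(1-2t)/(2\sqrt d)$ gives \eqref{eq:s}. In particular $-(s^2)'\ge1$, so $s(t)\ge\sqrt{1-t}$ and $g(t)\le\sqrt t$. The remaining estimates follow by integrating \eqref{eq:s} over $[t,1]$ and over $[0,t]$, using this lower bound on $s$.
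\end{proof}

\noindent\textbf{Linear Cutoff Algorithm.} An algorithm uses \emph{cutoff} $m$ at step $i$ if it selects the $i$-th item exactly when $R_i\le m$. Suppose that $j$ selections remain just before step $i$. Our algorithm does the following.
\begin{enumerate}
\item[(a)] It computes the \emph{surplus} $x:=j-\rho(n-i+1)$.
\item[(b)] It lets $\hm_i(j)$ be an element of $M_i$ nearest to $\rho i+g(i/n)\,x$. If $j\ge1$, it uses the cutoff $\hm_i(j)$.
\end{enumerate}
Note that the function $g$ does not depend on $n$, $J$ or $K$.

\medskip\noindent\textbf{Cutoff Cost.} Let $H$ be a non-negative integer random variable with finite variance $\sigma^2$. For $m\in\Z$ and $p\in\R$, define
\begin{equation}\label{eq:ell}
\ell_H(m,p):=\E(H-m)^++p(m-\E H)=(1-p)\,\E(H-m)^++p\,\E(m-H)^+.
\end{equation}
For $p\in[0,1]$, let $L_H(p):=\inf_{m\in\Z}\ell_H(m,p)$. For such $p$, if $m$ lies above or below the support of $H$, then moving $m$ to the nearest point of the support does not increase $\ell_H(m,p)$.

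Let $Q_H(r)$ be the number of integers $k\ge1$ with $\Pr(H\ge k)>r$. The function $Q_H$ is non-increasing, and $Q_H(\Upsilon)$ has the law of $H$ when $\Upsilon$ is uniform on $(0,1)$.

\begin{proposition}[Properties of the Cutoff Cost]\label{prop:L}
For $p,p'\in[0,1]$,
\[
L_H(p)=\int_0^p\bigl(Q_H(r)-\E H\bigr)dr,\qquad 0\le L_H(p)\le\sigma,\qquad |L_H(p)-L_H(p')|\le\sigma\sqrt{|p-p'|}.
\]
Also, $|L_H(p)-L_{H'}(p)|\le\E|H-H'|$ for any coupling of two such variables $H$ and $H'$.
\end{proposition}

\begin{proof}
We have $\E(H-m)^+\ge\int_0^p(Q_H(r)-m)\,dr$, with equality for $m=Q_H(p)$ (or as $m\to\infty$, if $p=0$). This gives the formula. The two upper bounds in terms of $\sigma$ follow from it by the Cauchy--Schwarz inequality. The other claims follow from the last expression in \eqref{eq:ell}.
\end{proof}

\noindent\textbf{Main Approach.} In Section~\ref{sec:rec} we write the optimal payoff as $\E\min\{J,D_0\}$, where $D_n,D_{n-1},\dots,D_0$ are random variables constructed backwards in time. The Cauchy--Schwarz inequality bounds the standard deviation of $D_i$ by $\sqrt v\,s(i/n)$, and this is how $\kappa=s(0)$ appears. That inequality would be tight if $D_i$ and $H_i$ were both Gaussian. In Section~\ref{sec:gauss} we therefore try a Gaussian solution with a correction for skewness, and bound the amount by which it violates the optimality equation. During the first steps $H_i$ is far from Gaussian. Section~\ref{sec:general} treats these steps separately, which leads to the term $c_\rho(z)$.

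Two ingredients of this plan are standard. The reduction of rank-based multiple choice to the sequential assignment problem of Derman, Lieberman and Ross~\cite{DLR} is developed by Goldenshluger, Malinovsky and Zeevi~\cite{GMZ}, and our recursion is a form of it. Bounding a value function by an approximate solution of its optimality equation is a familiar device for monotone numerical schemes~\cite{BS} and in online allocation~\cite{VBG,Zhang}.

\section{The Loss Recursion}\label{sec:rec}

It is convenient to let an algorithm exceed its quota, at a fine of $1$ for each extra selection. An extra selection gains at most $1$. Hence the optimal payoff is unchanged, and omitting the extra selections never hurts an algorithm. The remaining quota is now an arbitrary integer $j$.

Define the \emph{loss} to be the number of discarded items among the $K$ best, plus the final fine. Cutoff $m\in\{0,\dots,i\}$ selects the $i$-th item with probability $m/i$. It discards one of the $K$ best items with probability $\frac1i\sum_{k>m}\Pr(H_i\ge k)=\frac1i\E(H_i-m)^+$. Both statements remain true given $R_1,\dots,R_{i-1}$. For $U:\Z\to\R$, we therefore define
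\begin{align}
(T_i^mU)(j)&:=\tfrac1i\E(H_i-m)^++\bigl(1-\tfrac mi\bigr)U(j)+\tfrac mi\,U(j-1)\label{eq:T1}\\
&\phantom{:}=(1-\rho)U(j)+\rho\,U(j-1)+\tfrac1i\,\ell_{H_i}\bigl(m,\,U(j-1)-U(j)\bigr).\label{eq:T2}
\end{align}
Since $\Pr(H_i\ge k)$ is non-increasing in $k$, the best set of $m$ relative ranks to accept is $\{1,\dots,m\}$. Let $W_i(j)$ be the least expected loss after step $i$ with remaining quota $j$. Backward induction gives
\[
W_n(j)=j^-,\qquad W_{i-1}(j)=\min_{0\le m\le i}(T_i^mW_i)(j),\qquad \calP_n^*(J,K)=K-W_0(J).
\]
Put $p_i(j):=W_i(j-1)-W_i(j)$.

\begin{proposition}[Representation of the Optimal Payoff]\label{prop:D}
Define the laws of $D_n,\dots,D_0$ as follows. Let $D_n:=0$. Let $D_{i-1}$ have the law of $Q_{D_i}(\Upsilon)+I$, where $\Upsilon$ is uniform on $(0,1)$ and, given $\Upsilon$, the variable $I$ is Bernoulli with mean $Q_{H_i}(\Upsilon)/i$. Then $W_i(j)=\E(D_i-j)^+$ and $\E D_i=\rho(n-i)$. In particular, $W_i$ is convex, $p_i(j)=\Pr(D_i\ge j)$, and
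\begin{equation}\label{eq:W}
W_{i-1}(j)=(1-\rho)W_i(j)+\rho\,W_i(j-1)+\tfrac1iL_{H_i}(p_i(j)).
\end{equation}
\end{proposition}

\begin{proof}
The formula for the mean follows from $\E I=\rho$. The formula for $W_i$ holds for $i=n$. If it holds for $i$, then $p:=p_i(j)=\Pr(D_i\ge j)$ lies in $[0,1]$, so \eqref{eq:T2} gives \eqref{eq:W}. The event $Q_{D_i}(\Upsilon)\ge j$ is the event $\Upsilon<p$. Hence, by Proposition~\ref{prop:L},
\[
\E(D_{i-1}-j)^+=W_i(j)+\frac1i\int_0^pQ_{H_i}(r)\,dr=W_i(j)+\rho p+\frac1iL_{H_i}(p)=W_{i-1}(j).\qedhere
\]
\end{proof}

\begin{remark}
It is optimal to select an item of relative rank $k$ exactly when $\Pr(H_i\ge k)>\Pr(D_i\ge j)$. The left side is non-decreasing in $i$ and the right side is non-increasing. So the threshold form found in~\cite{CC} is exactly optimal for each finite $n$ as well.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
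We show by backward induction that $\Var D_i\le v\,s(i/n)^2$. This is clear for $i=n$. If it holds for $i$ and $t=i/n$, then
\[
\Var D_{i-1}=\Var D_i+q+\tfrac2i\Cov\bigl(Q_{D_i}(\Upsilon),Q_{H_i}(\Upsilon)\bigr)\le v\,s(t)^2+\tfrac vn\bigl(1+2a(t)s(t)\bigr),
\]
because $q\le v/n$ and $\sigma_i/i=\sqrt v\,a(t)/n$. By \eqref{eq:s} we have $-(s^2)'=1+2as$, which is decreasing in $t$. So the right side is at most $v\,s(t-\frac1n)^2$.

Thus $D_0$ has mean $K$ and variance at most $\kappa^2v$. As in Scarf's inventory bound~\cite{Scarf},
\[
W_0(J)=\tfrac12\bigl(K-J+\E|D_0-J|\bigr)\le\tfrac12\Bigl(K-J+\sqrt{(J-K)^2+\kappa^2v}\Bigr).\qedhere
\]
\end{proof}

We shall analyze the optimal algorithm and the Linear Cutoff Algorithm together. Define
\[
(T_iU)(j):=\min_{m\in M_i}(T_i^mU)(j),\qquad (\hT_iU)(j):=(T_i^{\hm_i(j)}U)(j).
\]
Since $p_i(j)\in[0,1]$, we have $W_{i-1}=T_iW_i$. Let $\hW_n:=W_n$ and $\hW_{i-1}:=\hT_i\hW_i$. Then $\hW_0\ge W_0$, and the Linear Cutoff Algorithm has payoff at least $K-\hW_0(J)$. Let $\|\cdot\|$ be the supremum norm on $\Z$.

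\begin{lemma}[Accumulation of Errors]\label{lem:compare}
For any functions $U_{i_0},\dots,U_{i_1}$ on $\Z$,
\[
\|W_{i_0}-U_{i_0}\|\le\|W_{i_1}-U_{i_1}\|+\sum_{i=i_0+1}^{i_1}\|T_iU_i-U_{i-1}\|.
\]
The same holds with $\hW$ and $\hT$ in place of $W$ and $T$.
\end{lemma}

\begin{proof}
By \eqref{eq:T1}, neither $T_i$ nor $\hT_i$ increases the distance between two functions. Apply the triangle inequality at each step.
\end{proof}

\begin{lemma}[Crude Bound for the Linear Cutoff]\label{lem:crude}
Let $x=j-\rho(n-i+1)$ and $g=g(i/n)$. For every $p\in\R$,
\[
|\ell_{H_i}(\hm_i(j),p)|\le2|1-p|\,(\sigma_i+gx^-)+2|p|\,(\sigma_i+gx^+).
\]
\end{lemma}

\begin{proof}
Some point of $M_i$ is within $\sigma_i$ of $\rho i$. So $m=\hm_i(j)$ satisfies $|m-\rho i-gx|\le\sigma_i+g|x|$, that is, $-\sigma_i-2gx^-\le m-\rho i\le\sigma_i+2gx^+$. Now use \eqref{eq:ell} and $\E|H_i-\rho i|\le\sigma_i$.
\end{proof}

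\section{A Gaussian Method for Solving the Recursion}\label{sec:gauss}

In this section $v\ge v_0$, where $v_0$ is a sufficiently large absolute constant. The notation $\tO(\cdot)$ hides a fixed power of $\ln v$. We proceed in three steps.

\medskip\noindent\textbf{(1) Expanding the Cutoff Cost.} We need an Edgeworth expansion that is uniform in $p$. We include a proof, which uses the usual Fourier method.

\begin{lemma}[Expansion of the Cutoff Cost]\label{lem:edge}
Let $H$ be a finite sum of independent Bernoulli variables, with variance $\sigma^2\ge1$ and third central moment $\gamma\sigma^2$. Let $\zeta\in\R$, $m\in\Z$ and $y:=(m-\E H)/\sigma$. For an absolute constant $C$,
\[
-\frac C\sigma\le\ell_H(m,\bPhi(\zeta))-\sigma\varphi(\zeta)-\frac\gamma6h(\zeta)\le\frac C\sigma+C\sigma(y-\zeta)^2.
\]
In particular, $L_H(\bPhi(\zeta))=\sigma\varphi(\zeta)+\frac\gamma6h(\zeta)+O(1/\sigma)$.
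\end{lemma}

\begin{proof}
Note that $|\gamma|\le1$. We first prove
\begin{equation}\label{eq:stoploss}
\E(H-m)^+=\sigma\psi(y)+\tfrac\gamma6h(y)+O(1/\sigma).
\end{equation}
Let $\chi$ be the characteristic function of $H-\E H$, and put $\chi_0(\omega):=e^{-\sigma^2\omega^2/2}(1+\gamma\sigma^2(\mathrm i\omega)^3/6)$. For a centered Bernoulli variable with parameter $r$, the logarithm of the characteristic function is
\[
r(1-r)\bigl[-\omega^2/2+(1-2r)(\mathrm i\omega)^3/6+O(\omega^4)\bigr]
\]
for $|\omega|\le\omega_0$, where $\omega_0$ is a small absolute constant. Summing and exponentiating gives
\[
|\chi(\omega)-\chi_0(\omega)|=O\bigl((\sigma^2\omega^4+\sigma^4\omega^6)e^{-\sigma^2\omega^2/4}\bigr)\qquad(|\omega|\le\omega_0).
\]
For all $\omega$ we have $|\chi(\omega)|\le\exp(-2\sigma^2\sin^2(\omega/2))$, so the integral of $|\chi|$ over each period is $O(1/\sigma)$. The integral of $|\chi_0|$ over $\R$ is also $O(1/\sigma)$. Together, these bounds give $\int_\R|\chi-\chi_0|\,\omega^{-2}d\omega=O(1/\sigma)$.

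The function $\chi_0$ is the Fourier transform of the signed density $\varphi-\frac\gamma{6\sigma}\varphi'''$ dilated by $\sigma$. This signed measure has mass $1$ and mean $0$, and it integrates $(x-\sigma y)^+$ to $\sigma\psi(y)+\frac\gamma6h(y)$. Now \eqref{eq:stoploss} follows from the identity $x^+=\frac x2+\frac1{2\pi}\int_\R(1-\cos\omega x)\,\omega^{-2}d\omega$.

By \eqref{eq:stoploss},
\[
\ell_H(m,\bPhi(\zeta))=\sigma\bigl[\psi(y)+y\bPhi(\zeta)\bigr]+\tfrac\gamma6h(y)+O(1/\sigma).
\]
At $y=\zeta$ the bracket has value $\varphi(\zeta)$ and derivative $0$, and its second derivative is bounded everywhere. Also, $h$ is Lipschitz and $|y-\zeta|\le\sigma(y-\zeta)^2+1/\sigma$. This proves the upper bound.

For the lower bound, let $\xi:=\frac\gamma6(Z^2-1)$ and $X:=\sigma(Z-y)+\xi$. The difference $X^+-X\mathbf 1_{Z>y}$ is at most $|\xi|$, and vanishes unless $\sigma|Z-y|\le|\xi|$. Splitting according to $r=\lfloor|Z|\rfloor$, we bound its expectation by $\sum_{r\ge0}2(r+1)^4\varphi(r)/\sigma=O(1/\sigma)$. Hence
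\[
\sigma\psi(y)+\tfrac\gamma6h(y)=\E[X\mathbf 1_{Z>y}]\ge\E X^+-O(1/\sigma)\ge\E[X\mathbf 1_{Z>\zeta}]-O(1/\sigma).
\]
Since $\E[X\mathbf 1_{Z>\zeta}]=\sigma\varphi(\zeta)-\sigma y\bPhi(\zeta)+\frac\gamma6h(\zeta)$, the lower bound follows. For the last claim, take $m$ nearest to $\E H+\sigma\zeta$.
\end{proof}

\noindent\textbf{(2) Forming the Approximate Solution.} For $0<t<1$, put
\[
f(t):=\frac{a(t)}{2s(t)}+\frac{1-2t}{6t},\qquad \beta(t):=\frac16+\int_t^1f(r)\exp\Bigl(-\int_t^r\frac{dr'}{s(r')^2}\Bigr)dr.
\]
Then
\begin{equation}\label{eq:beta}
-\beta'=\frac{1/6-\beta}{s^2}+\frac a{2s}+\frac{1-2t}{6t}.
\end{equation}
Since $a/s\le t^{-1/2}$, we have $|f|\le1/t$. Therefore
\begin{equation}\label{eq:betabound}
|\beta-\tfrac16|\le\ln\tfrac1t\le(1-t)\,t^{-1/2}\le s^2t^{-1/2}.
\end{equation}
By \eqref{eq:beta}, it follows that $\beta'=-\frac1{6t}+O(t^{-1/2})$. So the limit $\beta_0:=\lim_{t\to0}\bigl(\beta(t)-\frac16\ln\frac1t\bigr)$ exists, and
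\begin{equation}\label{eq:beta0}
\beta(t)=\tfrac16\ln\tfrac1t+\beta_0+O(\sqrt t).
\end{equation}
We also need bounds on derivatives. Equations \eqref{eq:s} and \eqref{eq:beta} and their derivatives, together with \eqref{eq:betabound} and $s\ge\sqrt{d/t}$, give
\begin{equation}\label{eq:derivs}
s'=O(d^{-1/2}),\quad s''=O(d^{-3/2}),\quad \beta=O(t^{-1/2}),\quad \beta'=O(d^{-1}),\quad \beta''=O(d^{-2}).
\end{equation}
With $S(t):=\sqrt v\,s(t)$, our approximate solution is
\[
V(t,x):=F(x,S(t))+\theta\,\beta(t)\,h\bigl(x/S(t)\bigr),\qquad V_i(j):=V\bigl(\tfrac in,\,j-\rho(n-i)\bigr).
\]

\noindent\textbf{(3) Verifying the Recursion.} Equation \eqref{eq:s} cancels the terms of order $\sqrt v$ in the recursion, and equation \eqref{eq:beta} cancels the terms of order $1$. Both cancellations hold for all values of the quota at once.

\begin{lemma}[One-Step Error]\label{lem:step}
Suppose that $t=i/n$ satisfies $2/v\le t\le1-v^{-1/2}$. Then $\|T_iV_i-V_{i-1}\|$ and $\|\hT_iV_i-V_{i-1}\|$ are both
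\[
O(\varepsilon_i)+\tO\Bigl(\frac1{i\,S(t)}\Bigr),\qquad\text{where }\varepsilon_i:=\frac1{n\sqrt v\,d(t)^{3/2}}.
\]
\end{lemma}

\begin{proof}
Fix $j\in\Z$. Write $x:=j-\rho(n-i+1)$, $S:=S(t)$, $z:=x/S$ and $\sigma:=\sigma_i$. Unless shown otherwise, $\varphi$, $h$ and their derivatives are evaluated at $z$. In the given range of $t$ we have
\[
1\le\sigma\le S,\qquad S\ge v^{1/4},\qquad |\beta|=O(\ln v),\qquad \frac1{i\sigma}\le\varepsilon_i.
\]
In particular $|\beta|\le S$. The derivatives of $V$ in $x$ are
\[
V_x=-\bPhi(z)+\frac{\theta\beta h'}S,\quad V_{xx}=\frac\varphi S+\frac{\theta\beta h''}{S^2},\quad V_{xxx}=-\frac h{S^2}+\frac{\theta\beta h'''}{S^3},\quad V_{xxxx}=O(S^{-3}).
\]
Note that $V_i(j)=V(t,x+\rho)$, $V_i(j-1)=V(t,x+\rho-1)$ and $V_{i-1}(j)=V(t-\frac1n,x)$. We expand the two parts of \eqref{eq:T2}, and then $V_{i-1}(j)$.

\smallskip\emph{The average.} The variable $\rho-B_1$ has mean $0$, variance $q$, third moment $-q\theta$ and fourth moment at most $q$. Taylor's formula and $q=\frac vn(1-\frac1n)$ give
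\begin{equation}\label{eq:avg}
(1-\rho)V_i(j)+\rho V_i(j-1)=V(t,x)+\frac1n\Bigl[\frac{\sqrt v\,\varphi}{2s}+\frac\theta{s^2}\Bigl(\frac{\beta h''}2+\frac h6\Bigr)\Bigr]+O(\varepsilon_i).
\end{equation}
Indeed, the error is $O\bigl(\frac{v(1+|\beta|)}{nS^3}+\frac v{n^2S}\bigr)$, which is $O(\varepsilon_i)$ because $\beta=O(t^{-1/2})$, $S^2\ge v(1-t)$ and $v\le n$.

\smallskip\emph{The cutoff cost.} Let $p:=V_i(j-1)-V_i(j)$. Since $(\rho-1)^2-\rho^2=\theta$, Taylor's formula gives
\begin{equation}\label{eq:p}
p=\bPhi(z)+\frac\theta S\Bigl(\frac\varphi2-\beta h'\Bigr)+\tO\Bigl(\frac{1+z^4}{S^2}\max_{|z'-z|\le1/S}\varphi(z')\Bigr).
\end{equation}
The number $p$ need not lie in $[0,1]$. We claim, however, that some $\zeta\in\R$ satisfies
\begin{equation}\label{eq:zeta}
p=\bPhi(\zeta)+O(v^{-2}),\qquad \zeta=z+\tO(S^{-1}),\qquad \varphi(\zeta)=\varphi+\frac\theta S\Bigl(\frac h2-\beta zh'\Bigr)+\tO(S^{-2}).
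\end{equation}
If $|z|>\ln v$, take $\zeta=z$; all the correction terms are then $O(v^{-2})$ by the decay of $\varphi$. If $|z|\le\ln v$, then $\varphi$ varies by a bounded factor on the interval of radius $1/\ln v$ around $z$, and \eqref{eq:p} gives $p-\bPhi(z)=\tO(\varphi(z)/S)$. So $p=\bPhi(\zeta)$ for some $\zeta=z+\tO(S^{-1})$. Moreover,
\[
\varphi(\zeta)-\varphi(z)=-\int_z^\zeta r\varphi(r)\,dr=z\bigl(p-\bPhi(z)\bigr)+O\bigl((\zeta-z)^2\bigr).
\]
With \eqref{eq:p}, this proves \eqref{eq:zeta}.

For $m\in M_i$ we have $|m-\rho i|\le2v$, so replacing $p$ by $\bPhi(\zeta)$ changes $\ell_{H_i}(m,p)$ by $O(1/v)$. Since $g(t)x=\sigma z$, the cutoff $\hm_i(j)$ is the point of $M_i$ closest to some integer $m'$ with $|m'-\rho i-\sigma z|\le\frac12$. Hence $\ell_{H_i}(\hm_i(j),\bPhi(\zeta))\le\ell_{H_i}(m',\bPhi(\zeta))$.

By Fact~\ref{fact:hyp}, Lemma~\ref{lem:edge} applies to $H_i$ with $\gamma=\theta(1-2t)+O(1/n)$. We use its lower bound for every $m\in M_i$, and its upper bound for $m'$, where $y-\zeta=O(1/\sigma)+\tO(1/S)$. As $\sigma\le S$, we find that $\min_{m\in M_i}\ell_{H_i}(m,p)$ and $\ell_{H_i}(\hm_i(j),p)$ are both equal to
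\begin{equation}\label{eq:cost}
\sigma\varphi+\theta\,\frac\sigma S\Bigl(\frac h2-\beta zh'\Bigr)+\theta\,\frac{1-2t}6\,h+O(1/\sigma)+\tO(1/S).
\end{equation}

Insert \eqref{eq:avg} and \eqref{eq:cost} into \eqref{eq:T2}, and use $\sigma/i=\sqrt v\,a/n$ and $h''=-zh'-2h$. Up to the error claimed in the lemma, both $(T_iV_i)(j)$ and $(\hT_iV_i)(j)$ equal
\[
V(t,x)+\frac1n\Bigl[\Bigl(a+\frac1{2s}\Bigr)\Bigl(\sqrt v\,\varphi-\frac{\theta\beta zh'}s\Bigr)+\theta h\Bigl(\frac{1/6-\beta}{s^2}+\frac a{2s}+\frac{1-2t}{6t}\Bigr)\Bigr].
\]

\smallskip\emph{The time step.} We have
\[
V_t=s'\Bigl(\sqrt v\,\varphi-\frac{\theta\beta zh'}s\Bigr)+\theta\beta'h.
\]
So by \eqref{eq:s} and \eqref{eq:beta}, the square bracket above is exactly $-V_t(t,x)$. Differentiating again, and using \eqref{eq:derivs} and $1/s\le\sqrt{t/d}$, gives $V_{tt}=O(\sqrt v\,d^{-3/2}+d^{-2})$. Since $i\ge2$, the function $d$ is at least $d(t)/2$ on $[t-\frac1n,t]$. As $v\,d(t)\ge1$, we conclude that
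\[
V_{i-1}(j)=V(t,x)-\tfrac1nV_t(t,x)+O\bigl(n^{-2}\sqrt v\,d(t)^{-3/2}\bigr).
\]
This last error is $O(\varepsilon_i)$ because $v\le n$.
\end{proof}

\begin{proposition}[Loss After the First Steps]\label{prop:bulk}
Let $N$ be an integer such that $\Lambda:=vN/n$ lies in $[2,\sqrt v]$. Then $\|W_N-V_N\|$ and $\|\hW_N-V_N\|$ are both $O(\Lambda^{-1/2})$.
\end{proposition}

\begin{proof}
Let $i_1:=n-\lceil nv^{-1/2}\rceil$ and $\delta:=1-i_1/n$, so that $v^{-1/2}\le\delta\le2v^{-1/2}$.

For $i\ge i_1$ we compare with $U_i(j):=\E(B_{n-i}-j)^+$. We have $U_n=W_n$ and $U_{i-1}(j)=(1-\rho)U_i(j)+\rho U_i(j-1)$. Let $x=j-\rho(n-i+1)$, $Y=B_{n-i}-\rho(n-i)$ and $p=U_i(j-1)-U_i(j)=\Pr(B_{n-i}\ge j)$. Then $p\le\Pr(Y\ge x)$ and $1-p\le\Pr(Y\le x)$. By Markov's inequality,
\[
px^++(1-p)x^-\le\E|Y|\le\sqrt{v\delta}.
\]
Since $\sigma_i\le\sqrt{v\delta}$ and $g\le1$, Lemma~\ref{lem:crude} gives
\[
0\le\min_{m\in M_i}\ell_{H_i}(m,p)\le\ell_{H_i}(\hm_i(j),p)\le4\sqrt{v\delta}.
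\]
We have $\sum_{i>i_1}1/i\le2\delta$. By Lemma~\ref{lem:compare}, both $W_{i_1}$ and $\hW_{i_1}$ are therefore within $O(\sqrt v\,\delta^{3/2})=O(v^{-1/4})$ of $U_{i_1}$.

Next, $B_{n-i_1}$ has variance $\sigma^2=v\delta(1-\frac1n)$ and third central moment $\theta\sigma^2$. By \eqref{eq:stoploss}, with $x=j-\rho(n-i_1)$,
\[
U_{i_1}(j)=F(x,\sigma)+\tfrac\theta6h(x/\sigma)+O(v^{-1/4}).
\]
By \eqref{eq:sbounds} and \eqref{eq:betabound}, we have $S(1-\delta)=\sigma+O(v^{-1/4})$ and $\beta(1-\delta)=\frac16+O(\delta)$. Hence $\|U_{i_1}-V_{i_1}\|=O(v^{-1/4})$.

Finally, apply Lemmas~\ref{lem:compare} and~\ref{lem:step} to the steps $N<i\le i_1$. Comparison with integrals gives
\[
\sum_{i=N+1}^{i_1}\varepsilon_i=O\bigl(\Lambda^{-1/2}+(v\delta)^{-1/2}\bigr),\qquad \sum_{i=N+1}^{i_1}\frac1{i\,S(i/n)}=O\Bigl(\frac{\ln v}{\sqrt v}\Bigr).
\]
Since $v^{-1/4}\le\Lambda^{-1/2}$, the total error is $O(\Lambda^{-1/2})$.
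\end{proof}

\section{The Optimal Payoff for the General $(J,K)$-case}\label{sec:general}

It remains to account for the first $N$ steps. We begin by defining the constant term. For $0<\rho<1$, put
\begin{equation}\label{eq:crho}
\begin{gathered}
c_\rho(z):=\lim_{N\to\infty}c_\rho^{N}(z),\qquad\text{where}\\
c_\rho^{N}(z):=2\sqrt{Nq}\,\varphi(z)+\theta\Bigl(\frac{\ln(Nq)}6-\beta_0\Bigr)h(z)-\sum_{i=1}^N\frac{L_{B_i}(\bPhi(z))}i.
\end{gathered}
\end{equation}
For the infinite model, put
\begin{equation}\label{eq:c0}
c_0(z):=\lim_{\Lambda\to\infty}\Bigl[2\sqrt\Lambda\,\varphi(z)+\Bigl(\frac{\ln\Lambda}6-\beta_0\Bigr)h(z)-\int_0^\Lambda L_{\Pi_\lambda}(\bPhi(z))\,\frac{d\lambda}\lambda\Bigr].
\end{equation}

\begin{lemma}[Existence of the Constant Term]\label{lem:c}
Both limits exist and are $O(1)$. If $Nq\ge1$, then $c_\rho(z)=c_\rho^N(z)+O((Nq)^{-1/2})$. Moreover, $c_\rho(z')\to c_0(z)$ as $\rho\to0$ and $z'\to z$.
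\end{lemma}

\begin{proof}
For $iq\ge1$, Lemma~\ref{lem:edge} gives $L_{B_i}(\bPhi(z))=\sqrt{iq}\,\varphi(z)+\frac\theta6h(z)+O((iq)^{-1/2})$. Hence $c_\rho^i(z)-c_\rho^{i-1}(z)=O(i^{-1}(iq)^{-1/2})$. Summing over $i>N$ gives convergence at the stated rate. For $N=\lceil1/q\rceil$, the bounds $0\le L_{B_i}\le\sqrt{iq}$ give $c_\rho^N(z)=O(1)$. So $c_\rho(z)=O(1)$.

Now fix $\Lambda\ge1$, take $N=\lceil\Lambda/q\rceil$, and let $\rho\to0$ and $z'\to z$. The sum in $c_\rho^N(z')$ is the integral over $0<\lambda\le Nq$ of $L_{B_i}(\bPhi(z'))/(iq)$, where $i=\lceil\lambda/q\rceil$. This integrand is at most $\lambda^{-1/2}$. It converges to $L_{\Pi_\lambda}(\bPhi(z))/\lambda$ by Proposition~\ref{prop:L}, because $B_i$ and $\Pi_\lambda$ can be coupled so that $\E|B_i-\Pi_\lambda|\to0$. By dominated convergence, $c_\rho^N(z')$ tends to the bracket in \eqref{eq:c0}. So every limit point of $c_\rho(z')$ is within $O(\Lambda^{-1/2})$ of that bracket. Letting $\Lambda\to\infty$ proves the remaining claims.
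\end{proof}

Iterating \eqref{eq:W} gives, for $0\le i\le N\le n$,
\begin{equation}\label{eq:unroll}
W_i(j)=\E\,W_N(j-B_{N-i})+\sum_{r=i+1}^N\frac1r\,\E\,L_{H_r}\bigl(p_r(j-B_{r-1-i})\bigr).
\end{equation}
With $\Lambda=vN/n$, the sum is non-negative and at most
\begin{equation}\label{eq:sumsigma}
\sum_{r=1}^N\frac{\sigma_r}r\le\sum_{r=1}^N\sqrt{\frac v{nr}}\le2\sqrt\Lambda.
\end{equation}
To evaluate the sum, we need to know $p_r$ during the first steps. Put $S_0:=\kappa\sqrt v$.

\begin{lemma}[Marginal Value of the Quota]\label{lem:marginal}
Let $v\ge v_0$ and $N:=\lceil nv^{-8/9}\rceil$. For $0\le i\le N$ and $j\in\Z$,
\[
p_i(j)=\bPhi\Bigl(\frac{j-\rho(n-i)}{S_0}\Bigr)+O(v^{-2/9}).
\]
\end{lemma}

\begin{proof}
Here $v^{1/9}\le\Lambda\le v^{1/9}+1$. By \eqref{eq:sbounds} and \eqref{eq:beta0},
\begin{equation}\label{eq:atN}
S(\tfrac Nn)=S_0-2\sqrt\Lambda+O(\Lambda/\sqrt v),\qquad \beta(\tfrac Nn)=\tfrac16\ln\tfrac v\Lambda+\beta_0+O\bigl(\sqrt{\Lambda/v}\bigr).
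\end{equation}
So Proposition~\ref{prop:bulk} gives $W_N(j)=F(j-\rho(n-N),S_0)+O(\sqrt\Lambda)$ for all $j$. The function $F(\cdot,S_0)$ is $1$-Lipschitz, and $\Var B_{N-i}\le\Lambda$. Hence \eqref{eq:unroll} and \eqref{eq:sumsigma} give
\[
W_i(j)=F(j-\rho(n-i),S_0)+O(\sqrt\Lambda)\qquad\text{for all }j\in\Z.
\]
Since $W_i$ is convex, for each integer $r\ge1$,
\[
\frac{W_i(j)-W_i(j+r)}r\le p_i(j)\le\frac{W_i(j-r)-W_i(j)}r.
\]
Both bounds equal $-F_x(j-\rho(n-i),S_0)+O(\sqrt\Lambda/r+r/\sqrt v)$. Taking $r=\lceil(\Lambda v)^{1/4}\rceil$ makes the error $O((\Lambda/v)^{1/4})=O(v^{-2/9})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $z=(J-K)/S_0$. In the first two parts we assume $v\ge v_0$.

\medskip\noindent\textbf{Optimal Payoff.} Take $N$ as in Lemma~\ref{lem:marginal}, and use \eqref{eq:unroll} with $i=0$ and $j=J$. The variable $J-B_N-\rho(n-N)$ has mean $J-K$ and variance at most $\Lambda$. Also, $V_{xx}(\frac Nn,\cdot)=O(v^{-1/2})$. By Proposition~\ref{prop:bulk}, and then by \eqref{eq:atN},
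\begin{align}
\E\,W_N(J-B_N)&=V(\tfrac Nn,J-K)+O\bigl(\Lambda^{-1/2}+\Lambda/\sqrt v\bigr)\notag\\
&=S_0\psi(z)-2\sqrt\Lambda\,\varphi(z)+\theta\bigl(\tfrac16\ln\tfrac v\Lambda+\beta_0\bigr)h(z)+O(v^{-1/18}).\label{eq:first}
\end{align}

We make two replacements in the sum in \eqref{eq:unroll}. First, Lemma~\ref{lem:marginal} and $\E|B_{r-1}-\rho r|\le\sqrt\Lambda+1$ give
\[
\E\,|p_r(J-B_{r-1})-\bPhi(z)|=O(v^{-2/9})\qquad(1\le r\le N).
\]
By Proposition~\ref{prop:L}, Jensen's inequality and \eqref{eq:sumsigma}, replacing each $p_r(J-B_{r-1})$ by $\bPhi(z)$ changes the sum by $O(\sqrt\Lambda\,v^{-1/9})=O(v^{-1/18})$.

Second, we replace $H_r$ by $B_r$. Given $H_1,\dots,H_k$, the increment $H_{k+1}-H_k$ is Bernoulli with mean $\rho-(H_k-\rho k)/(n-k)$. Generate the increments of $H$ and $B$ from common uniform variables. Then, for $r\le N\le n/2$,
\[
\E|H_r-B_r|\le\sum_{k<r}\frac{\sigma_k}{n-k}\le\frac{2r\sqrt\Lambda}n.
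\]
By Proposition~\ref{prop:L}, this replacement changes the sum by at most $2\Lambda^{3/2}/v$.

The sum has now become $\sum_{r\le N}L_{B_r}(\bPhi(z))/r$. Adding \eqref{eq:first} and using $Nq=\Lambda(1-\frac1n)$, we obtain
\[
W_0(J)=S_0\psi(z)+\tfrac\theta6h(z)\ln v-c_\rho^N(z)+O(v^{-1/18}).
\]
Lemma~\ref{lem:c} and $\calP_n^*(J,K)=K-W_0(J)$ give \eqref{eq:main}.

\medskip\noindent\textbf{Payoff of the Linear Cutoff Algorithm.} Now take $N:=\lceil2n/v\rceil$, so that $2\le\Lambda\le3$, and write $S:=S(N/n)$. For $0\le i\le N$, put $U_i(j):=V(\frac Nn,j-\rho(n-i))$. By Proposition~\ref{prop:bulk}, both $W_N$ and $\hW_N$ are within $O(1)$ of $U_N$. Since $V_{xx}(\frac Nn,\cdot)=O(1)$,
\begin{equation}\label{eq:frozen}
(1-\rho)U_i(j)+\rho U_i(j-1)=U_{i-1}(j)+O(q).
\end{equation}
As $Nq\le3$ and $L_{H_i}\ge0$, equations \eqref{eq:W} and \eqref{eq:frozen} give $W_0(J)\ge U_0(J)-O(1)$.

Let $x=j-\rho(n-i+1)$ and $p=U_i(j-1)-U_i(j)$. By the mean value theorem,
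\[
p=\bPhi(z')-\theta\beta(\tfrac Nn)h'(z')/S\qquad\text{for some $z'$ with }|z'-x/S|\le1.
\]
Since $|\beta(\frac Nn)|\le S$, both $|p|(1+x^+/S)$ and $|1-p|(1+x^-/S)$ are $O(1)$. Also $g(i/n)\le\sigma_i/S$, because $s$ is decreasing. So Lemma~\ref{lem:crude} gives $\ell_{H_i}(\hm_i(j),p)=O(\sigma_i)$, and hence $\|\hT_iU_i-U_{i-1}\|=O(q+\sigma_i/i)$. By Lemma~\ref{lem:compare} and \eqref{eq:sumsigma},
\[
\hW_0(J)\le U_0(J)+O(1)\le W_0(J)+O(1).
\]

\medskip\noindent\textbf{Bounded $v$.} Suppose that $1\le v<v_0$. Put $U_i(j):=\psi(j-\rho(n-i))$ for $0\le i\le n$. Then $\|\hW_n-U_n\|\le\psi(0)$, and \eqref{eq:frozen} holds. With $x$ and $p$ defined as above, $p=\bPhi(x')$ for some $x'$ with $|x'-x|\le1$. So Lemma~\ref{lem:crude} gives
\[
\ell_{H_i}(\hm_i(j),p)=O\bigl(\sigma_i+g(i/n)\bigr)=O\bigl(\sqrt{i/n}\bigr).
\]
Since $nq\le v_0$, Lemma~\ref{lem:compare} yields $\hW_0(J)=\psi(J-K)+O(1)$. Thus
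\[
(K-J)^+\le W_0(J)\le\hW_0(J)\le(K-J)^++O(1).
\]
The explicit terms in \eqref{eq:main} also add up to $K-(K-J)^++O(1)$. So both claims hold in this case.

\medskip\noindent\textbf{Infinite Model.} Fix $J$ and $K$, and let $n\to\infty$ in \eqref{eq:main}. Then $\rho\to0$ and $v\to K$. The constant term converges by Lemma~\ref{lem:c}, and the constant in the error term does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:KK}]
(a) Take $z=0$ in Theorem~\ref{th:main}. We have $\psi(0)=\varphi(0)=1/\sqrt{2\pi}$, $h(0)=0$ and $L_H(\frac12)=\frac12\min_m\E|H-m|$. So \eqref{eq:c0} gives $c_0(0)=c^*$.

(b) The best ratio is $\calP_n^*(K,K)/K$. This equivalence was observed in~\cite{BJS}; we include a proof for completeness. Give the $K$ best items values close to $1$ and the other items values close to $0$. This shows that no comparison-based algorithm has a better ratio.

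Conversely, take an optimal algorithm that uses cutoffs, and let $\pi_r$ be the probability that it selects the item of overall rank $r$. Suppose it selects the item of rank $r+1$ at step $i$. Exchanging the items of ranks $r$ and $r+1$ leaves $R_1,\dots,R_{i-1}$ unchanged and does not increase $R_i$. So in the exchanged order it selects the item of rank $r$. Thus $\pi_r\ge\pi_{r+1}$. For values $x_1\ge\dots\ge x_n\ge0$, Chebyshev's sum inequality gives
\[
\sum_{r=1}^n\pi_rx_r\ge\frac1K\Bigl(\sum_{r=1}^K\pi_r\Bigr)\Bigl(\sum_{r=1}^Kx_r\Bigr)=\frac{\calP_n^*(K,K)}K\sum_{r=1}^Kx_r.
\]
Both claims now follow from Theorems~\ref{th:main} and~\ref{th:explicit}, since $v\le K$ and $\kappa/2<1.2025$.

(c) We have $\calP_n^*(j,K)-\calP_n^*(j-1,K)=p_0(j)$. By \eqref{eq:CC}, this tends to $1-(1-\tau_{j,1})^K$ as $n\to\infty$. For $K>v_0$ the claim follows from Lemma~\ref{lem:marginal} with $i=0$, and for $K\le v_0$ it is trivial. Taking $j=K$ gives $(1-\tau_{K,1})^K\to\frac12$, so $K\tau_{K,1}\to\ln2$.
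\end{proof}

\end{document}
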